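# Poisson structures on moduli spaces for bundles on a surface, without symplectic reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi$ be a principal bundle over a closed oriented surface, with a compact, possibly disconnected, structure group $G$. Huebschmann proved that every invariant symmetric bilinear form on $\mathfrak g^*$ gives a Poisson bracket on the moduli space of central Yang–Mills connections on $\xi$, and that a non-degenerate form makes this space stratified symplectic. We give a short finite dimensional proof, which includes the stratification. The singularities are described by two identities for the surface relator and a Morse lemma. The Jacobi identity holds because three differential operators act on disjoint sets of variables. Neither argument uses a closed 2-form or a reduction theorem.

*Keywords:* stratified symplectic space, Poisson structure, representation space, intersection pairing.

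## Introduction

A *stratified symplectic space*, as defined by Sjamaar and Lerman [25], is a stratified space with symplectic strata and a Poisson algebra of continuous functions, such that restriction to each stratum is a Poisson map into its smooth functions. Huebschmann [13] showed that moduli spaces of central Yang–Mills connections over a surface are of this kind. Our purpose is to prove his theorem by elementary means.

We first recall the spaces. Fix a closed connected oriented Riemannian surface $\Sigma$ of genus $\ell$, a compact Lie group $G$, and an invariant scalar product $(\cdot,\cdot)$ on its Lie algebra $\mathfrak g$. Let $\xi$ be a principal $G$-bundle over $\Sigma$, with connected total space, whose moduli space $N(\xi)$ of central Yang–Mills connections is non-empty. For $\ell=0$ this space is a point, so we suppose $\ell\ge1$.

Remove an open disc from $\Sigma$ to obtain $\Sigma_0$, and take a base point $o\in\partial\Sigma_0$. The group $F=\pi_1(\Sigma_0,o)$ is free on $x_1,y_1,\dots,x_\ell,y_\ell$, and $\pi=\pi_1(\Sigma,o)$ is its quotient by the relator $r=[x_1,y_1]\cdots[x_\ell,y_\ell]$. The group $G$ acts by conjugation on $M=\operatorname{Hom}(F,G)=G^{2\ell}$.

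Like [13], we start from the description of $N(\xi)$ by holonomy; see [5, §6], [14] and [16, §3]. The bundle determines a central element $z\in G$. Each $\phi\in M$ with $\phi(r)=z$ defines a bundle with a central Yang–Mills connection, and the topological type of this bundle is locally constant in $\phi$. Those $\phi$ which yield $\xi$ form an invariant open and closed subset $R$ of $\{\phi(r)=z\}$. Holonomy is a homeomorphism, preserving orbit types, from $N(\xi)$ onto the connected space
$$N=R/G,$$
written $\operatorname{Rep}_\xi(\Gamma,G)$ in [13]. It identifies $C^\infty(N(\xi))$ with the algebra $C^\infty(N)$ of restrictions to $R$ of functions in $C^\infty(M)^G$ [16, Theorem 3.8]. This dictionary only translates the statement, and all our arguments concern $N$.

**Theorem 1** (Huebschmann). *Let $\langle\cdot,\cdot\rangle$ be any invariant symmetric bilinear form on $\mathfrak g^*$.*

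(a) *The connected components of the orbit types stratify $N(\xi)$ in the strong sense: both the cone condition and Whitney's conditions hold.*

(b) *Formula (0.1) below defines a Poisson bracket on $C^\infty(N(\xi))$, which induces a Poisson structure on every stratum.*

(c) *If the form is non-degenerate, whether definite or not, then every stratum is symplectic, so that $N(\xi)$ is a stratified symplectic space. The only Casimir elements are then the constants.*

For the form dual to $(\cdot,\cdot)$ this is Theorem 1 of [13]. The general statement comprises Theorems 2.1 and 4.1 of that paper.

The bracket is the one of [13]. For $\phi\in R$, the adjoint action makes $\mathfrak g$ a $\pi$-module $\mathfrak g_\phi$. The differential of $f\in C^\infty(M)^G$ induces a linear form on $H^1(\pi,\mathfrak g_\phi)$, that is, a class $[df(\phi)]\in H_1(\pi,\mathfrak g_\phi^*)$. With the dot denoting the intersection pairing induced by $\langle\cdot,\cdot\rangle$,
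$$\{f,h\}[\phi]=[df(\phi)]\cdot[dh(\phi)].\tag{0.1}$$

As in [13], the behaviour under the mapping class group can be read off from this formula.

**Theorem 2** (Huebschmann). *Represent a mapping class by a diffeomorphism $\theta$ preserving $\Sigma_0$ and $o$. Pull-back by $\theta$ is a strata preserving Poisson diffeomorphism from the representation space of $\xi$ to that of $\theta^*\xi$, the orientation of $\Sigma$ being pulled back along with the bundle. In particular, if $\theta$ preserves the orientation and the type of $\xi$, it preserves the bracket on $N$.*

The proof rests on two independent arguments. In Sections 1 and 2 we show that $N$ is locally a quadratic cone modulo a compact group. This needs only a non-degenerate bilinear form on $TM$ which relates the differential of $r$ to the action. The form need not be skew, so the question whether it is closed does not arise. In Sections 3 and 4 we place three functions on three spines of $\Sigma_0$. The Jacobi identity then becomes
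$$(b-c)a+(c-a)b+(a-b)c=0$$
for commuting operators $a,b,c$. This treats all points and all forms $\langle\cdot,\cdot\rangle$ at once. Section 5 draws the conclusions.

Apart from calculus, we use the slice theorem and the intersection pairing with its Poincaré duality. Whitney's conditions refer to an embedding in Euclidean space, and for them alone we also quote Schwarz's theorem and basic semialgebraic geometry.

We compare this with the earlier proofs. The one in [13] depends on the Kuranishi model and the dense top stratum of [15], on a diagonal map for a free resolution, on a splitting of $\mathfrak g$ adapted to the form, and on [25]. The shortest later routes known to us pass through extended moduli spaces [17], [18], through group valued momentum mappings [2], [19], or, for the bracket, through $r$-matrices and quasi-Poisson manifolds [9], [1], [24]. They compute an exterior derivative or a Schouten bracket in terms of the Cartan 3-tensor. To reach the singular points, one then passes to a Hamiltonian space and quotes [25], which in turn rests on the Marle–Guillemin–Sternberg normal form and on Thom–Mather theory. All these steps are absent here. That the forms on the strata are closed is a consequence of the proof.

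Several ingredients have a history.

- The form $B$ of Section 1 is, up to conventions, Goldman's Fox calculus expression for the cup product [10], read on all of $M$. Non-skew pairings on such spaces were exploited by Ševera [24]. The second generating system in Lemma 1.1 is the classical dual one, cf. [20].
- Lemma 2.1 uses Moser's method [21]. That momentum mappings have quadratic singularities goes back to [4]. Hu and Wang [12] proved the normal form for non-degenerate 2-forms which are not closed, and Lemma 2.1 is a variant of their result at a fixed point. The correction term in (2.1) is modelled on that of [17], [18].
- Graph connections are used as in [9]. Brackets as sums over crossings, and the cancellation of pairs of crossings in the Jacobi identity, are due to Goldman [11] for loops. Crossing formulas for chord diagrams, graphs, and invariant functions of several holonomies are in [3], [22] and [8].

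What we add is the observation that these ideas, in the forms given below, prove the whole theorem directly, singular points included. The Poisson refinement of the local model and the remarks on twist flows in [13, (4.3) and §5] are separate statements, which we neither use nor reprove.

## 1. Differentials

Let $\phi\in M$, and let $F$ act on $\mathfrak g$ through $\operatorname{Ad}\circ\phi$. We identify a tangent vector $\dot\phi\in T_\phi M$ with the map $u(a)=\dot\phi(a)\phi(a)^{-1}$ from $F$ to $\mathfrak g$. Thus $T_\phi M$ is the space of cocycles,
$$u(ab)=u(a)+a\,u(b),$$
and a cocycle may take arbitrary values on the generators. The vector field generated by $X\in\mathfrak g$ is $X_M(a)=X-aX$. So the tangent space $O_\phi$ of the orbit is the space of coboundaries.

Each generator $s$ occurs in $r$ once as $s$ and once as $s^{-1}$. Let $p_s$ be the initial segment of $r$ which precedes the letter $s$, and let $q_s$ be the initial segment which ends with the letter $s^{-1}$. The cocycle rule gives
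$$v(r)=\sum_s(p_s-q_s)\,v(s).\tag{1.1}$$
Define a smooth $G$-invariant bilinear form on $TM$ by
$$B(u,v)=\sum_s\big(u(q_s^{-1})-u(p_s^{-1}),\,v(s)\big).$$

**Lemma 1.1.** *The form $B$ is everywhere non-degenerate, and*
$$B(X_M,v)=(X,v(r)),\qquad B(u,X_M)=(u(r^{-1}),X).\tag{1.2}$$

*Proof.* Since $X_M(q_s^{-1})-X_M(p_s^{-1})=(p_s^{-1}-q_s^{-1})X$, the first identity is the transpose of (1.1).

For the second, put $\bar u(a)=u(a^{-1})$, so that $\bar u(as)=\bar u(s)+s^{-1}\bar u(a)$. Then $B(u,X_M)$ is the scalar product of $X$ with
$$\sum_s(1-s^{-1})\big(\bar u(q_s)-\bar u(p_s)\big)=\sum_s\Big(\big[\bar u(p_ss)-\bar u(p_s)\big]+\big[\bar u(q_s)-\bar u(q_ss)\big]\Big).$$
The square brackets are the increments of $\bar u$ along the successive initial segments of $r$. They add up to $\bar u(r)$.

Suppose that $B(u,\cdot)=0$. Then $u(p_s^{-1})=u(q_s^{-1})$, and hence $u(q_sp_s^{-1})=u(q_sq_s^{-1})=0$, for every $s$. Let $r_{k-1}$ be the product of the first $k-1$ commutators, and put $c=r_{k-1}x_ky_k$. For $s=x_k$ and $s=y_k$, the element $q_sp_s^{-1}$ equals $cy_kc^{-1}$ and $cx_k^{-1}c^{-1}$, respectively. These two elements generate the same subgroup as $r_{k-1}x_kr_{k-1}^{-1}$ and $r_{k-1}y_kr_{k-1}^{-1}$. The zeros of a cocycle form a subgroup, so induction on $k$ gives $u(x_k)=u(y_k)=0$ for all $k$. ∎

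Now let $\phi\in R$, with stabilizer $K$, and let $\mathfrak k$ be the Lie algebra of $K$. As $r$ acts trivially on $\mathfrak g$, the space $Z_\phi=\{u:u(r)=0\}$ consists of the cocycles of $\pi$ and contains $O_\phi$. Write
$$H=Z_\phi/O_\phi=H^1(\pi,\mathfrak g_\phi),$$
and give $H$ a $K$-invariant Euclidean norm.

**Corollary 1.2.** *The map $v\mapsto v(r)$ on $T_\phi M$ has image $\mathfrak k^\perp$, and $B$ induces a non-degenerate form on $H$.*

*Proof.* By Lemma 1.1, $X$ is orthogonal to the image if and only if $X_M$ vanishes at $\phi$, that is, $X\in\mathfrak k$. The first identity in (1.2) shows that $Z_\phi=\{v:B(O_\phi,v)=0\}$. By non-degeneracy, $O_\phi=\{u:B(u,Z_\phi)=0\}$. The second identity gives $B(Z_\phi,O_\phi)=0$. ∎

## 2. The local model

For a $\mathfrak k$-valued map $\mu$ and $X\in\mathfrak k$, write $\mu_X=(X,\mu)$.

**Lemma 2.1.** *On a ball about $0$ in an orthogonal representation of $K$, let $\mu$ be a smooth $\mathfrak k$-valued map and $b$ a smooth invariant field of bilinear forms. Suppose that $\mu(0)=0$, that $b_0$ is non-degenerate, and that*
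$$d\mu_X(\eta)=b_\eta(X\eta,\cdot)\qquad(X\in\mathfrak k).$$
*Then there is an equivariant local diffeomorphism $\psi$, fixing $0$ and tangent to the identity there, such that $\mu_X(\psi(\eta))=\frac12b_0(X\eta,\eta)$.*

*Proof.* For $0\le t\le1$ put
$$\alpha^t_\eta=\int_0^1b_{st\eta}(\,\cdot\,,s\eta)\,ds,\qquad \mu^t_X(\eta)=\alpha^t_\eta(X\eta).$$
Then $\mu^0_X(\eta)=\frac12b_0(X\eta,\eta)$. Integrating $d\mu_X$ along a ray shows that $\mu^t(\eta)=t^{-2}\mu(t\eta)$ for $t>0$. Hence $\mu^1=\mu$, and
$$d\mu^t_X(\eta)=b_{t\eta}(X\eta,\cdot),$$
also for $t=0$ by continuity.

Near $0$, define an invariant vector field $V_t$ by $b_{t\eta}(\cdot,V_t(\eta))=-\partial_t\alpha^t_\eta$. Evaluating this equation on $X\eta$ gives $d\mu^t(V_t)+\partial_t\mu^t=0$. Since $V_t(\eta)=O(|\eta|^2)$, its flow $\psi_t$ exists near $0$ for $0\le t\le1$, fixes $0$, and is tangent to the identity there. It is equivariant, and $\mu^t\circ\psi_t=\mu^0$. Take $\psi=\psi_1$. ∎

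We keep $\phi\in R$, $K$ and $H$ as above. The slice theorem [7, Chapter VI] provides a $K$-invariant submanifold $\mathcal S\subset M$ through $\phi$ such that $G\times_K\mathcal S\to M$ is an open embedding. In particular $T_\phi M=O_\phi\oplus T_\phi\mathcal S$. We shrink $\mathcal S$ when necessary.

**Proposition 2.2.** *There are an equivariant homogeneous quadratic map $\Theta\colon H\to\mathfrak k$, a ball $U\subset H$ about $0$, and a $K$-equivariant embedding $j\colon U\to\mathcal S$ with $j(0)=\phi$, having the following properties.*

1. *The derivative $dj(0)$ sends each class to a cocycle representing it.*
2. *The map $j$ induces a homeomorphism from $(U\cap\Theta^{-1}(0))/K$ onto an open neighbourhood of $[\phi]$ in $N$. The stabilizer of $j(\eta)$ in $G$ is $K_\eta$.*
3. *On any smaller ball, a smooth $K$-invariant function on $U$ agrees with $f\circ j$ for some $f\in C^\infty(M)^G$.*
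4. *$\Theta(v+\eta)=\Theta(\eta)$ for all $v\in H^K$ and $\eta\in H$.*

*Proof.* Define a $K$-equivariant map $\mu\colon\mathcal S\to\mathfrak g$ by $\mu(\chi)=\log(z^{-1}\chi(r))$. Its zero set is $R\cap\mathcal S$, and its derivative at $\phi$ is $v\mapsto v(r)$. Because $O_\phi\subset Z_\phi$, Corollary 1.2 shows that this derivative has image $\mathfrak k^\perp$. So $Y=\mu^{-1}(\mathfrak k)$ is a $K$-invariant submanifold containing $R\cap\mathcal S$, with
$$T_\phi Y=T_\phi\mathcal S\cap Z_\phi\cong H.$$

For $v$ tangent to $Y$, the formula for the derivative of $\exp$ reads
$$v(r)=d\mu(v)+[\mu,A\,d\mu(v)],\qquad A=\sum_{n\ge0}\frac{(\operatorname{ad}\mu)^n}{(n+2)!}.$$
For $X\in\mathfrak k$ we have $(X,[\mu,\cdot\,])=([X,\mu],\cdot\,)$ and $[X,\mu]=d\mu(X_M)$. Hence, by (1.2), the invariant form
$$b(u,v)=B(u,v)-\big(d\mu(u),A\,d\mu(v)\big)\tag{2.1}$$
on $TY$ satisfies $b(X_M,\cdot)=d\mu_X$. On $T_\phi Y$ it equals $B$, and so it is non-degenerate there by Corollary 1.2.

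Identify a neighbourhood of $\phi$ in $Y$ with a ball in $H$ by the exponential map of an invariant metric. Lemma 2.1 then gives $j$, with $\Theta=\mu\circ j$ quadratic. Property (1) holds by construction, and (2) follows from the slice theorem.

For (3), cut the function off, extend it to a compactly supported function on $\mathcal S$, and average over $K$. Then extend to $G\times_K\mathcal S$ by invariance and to $M$ by zero.

Finally, $d\Theta_X(v)=b_0(Xv,\cdot)$ vanishes for $v\in H^K$. So $H^K$ lies in the radical of every quadratic form $\Theta_X$, which is (4). ∎

Split $H=H^K\oplus W$ orthogonally and write $\eta=(v,w)$. Both the equation $\Theta=0$ and the stabilizer depend only on $w$, and neither changes when $w$ is multiplied by a positive number. We call the connected components of the orbit types of $N$ its *strata*.

**Corollary 2.3.** *The stratum $S$ through $[\phi]$ is a manifold, given near $[\phi]$ by $w=0$. Its smooth functions are locally the restrictions of functions in $C^\infty(N)$. There is an identification*
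$$T^*_{[\phi]}S=H_1(\pi,\mathfrak g^*_\phi)^K$$
*under which $d(f|_S)=[df(\phi)]$ for every $f\in C^\infty(M)^G$.*

*Proof.* If $K_w\subset K$ is conjugate to $K$ in $G$, then it has the same dimension and the same number of components as $K$. So $K_w=K$, and $w=0$. Thus $v$ is a chart for $S$. By (3), the smooth functions of $v$ are locally the restrictions of functions in $C^\infty(N)$. Hence these charts are compatible, and $T_{[\phi]}S=H^K$.

Restriction identifies $(H^*)^K=H_1(\pi,\mathfrak g_\phi^*)^K$ with $(H^K)^*$. The linear form $[df(\phi)]$ is $K$-invariant, and by (1) its restriction to $H^K$ is $d(f|_S)$. ∎

## 3. Poisson structures

We use the following standard facts about 1-cycles with local coefficients $\mathfrak g^*_\phi$ on an oriented surface. The form $\langle\cdot,\cdot\rangle$ induces a skew intersection pairing of their homology classes. If two cycles meet only in transverse crossings, this pairing is the sum over the crossings of the sign times the value of $\langle\cdot,\cdot\rangle$ on the two coefficients. If the surface is closed and the form is non-degenerate, then the pairing is non-degenerate, by Poincaré duality.

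Every $\phi\in M$ defines such a local system on $\Sigma_0$. The differential of an invariant function $f$ vanishes on $O_\phi$, so
$$df(\phi)\in(T_\phi M/O_\phi)^*=H^1(\Sigma_0,\mathfrak g_\phi)^*=H_1(\Sigma_0,\mathfrak g_\phi^*).$$
We can therefore define a bracket on the whole of $M$ by
$$\{f,h\}(\phi)=df(\phi)\cdot dh(\phi).\tag{3.1}$$

**Theorem 3.1.** *The bracket (3.1) makes $C^\infty(M)^G$ a Poisson algebra. It passes to $C^\infty(N)$, where it is given by (0.1). On each stratum it induces a Poisson structure whose tensor at $[\phi]$ is the intersection pairing on $H_1(\pi,\mathfrak g_\phi^*)^K$.*

Skew symmetry and the Leibniz rule are evident. For smoothness and the Jacobi identity we write the bracket as a differential operator.

Choose three bouquets $\Lambda_1,\Lambda_2,\Lambda_3$ of $2\ell$ oriented circles in $\Sigma_0$, each a deformation retract of $\Sigma_0$. Put them in general position: any two meet in finitely many transverse crossings away from their vertices, and no point lies on all three. Regard their union $\Lambda$ as a graph whose vertices are the three original ones and the crossings, and let $E$ be its set of edges. A *gauge transformation* assigns an element $k_p\in G$ to each vertex $p$. It acts on $a\in G^E$ by $a_e\mapsto k_pa_ek_q^{-1}$, for $e$ running from $p$ to $q$.

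Join $o$ to each vertex $p$ by a path $\gamma_p$ in $\Sigma_0$. These paths trivialize the local systems at the vertices. They also define a smooth map
$$\operatorname{hol}\colon M\to G^E,\qquad \operatorname{hol}(\phi)_e=\phi(\gamma_p\,e\,\gamma_q^{-1}).$$
For $I\subset\{1,2,3\}$ put $\Lambda_I=\bigcup_{i\in I}\Lambda_i$. A *lift over $\Lambda_I$* of a function $f$ on $M$ is a smooth gauge invariant function $\tilde f$ on $G^E$ which depends only on the edges of $\Lambda_I$ and satisfies $\tilde f\circ\operatorname{hol}=f$. A function which has a lift is smooth and $G$-invariant.

Let $D_e$ be the $\mathfrak g^*$-valued derivative in the variable $a_e$:
$$(D_e\tilde f)(X)=\tfrac{d}{dt}\big|_{t=0}\,\tilde f(\dots,\exp(tX)a_e,\dots).$$
At a crossing $p\in\Lambda_i\cap\Lambda_j$, let $e(p,i)$ be the edge of $\Lambda_i$ which starts at $p$, and let $\varepsilon_{ij}(p)=-\varepsilon_{ji}(p)$ be the sign of the crossing. For $i\neq j$, contraction with the given form yields a second order operator
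$$C_{ij}=\sum_{p\in\Lambda_i\cap\Lambda_j}\varepsilon_{ij}(p)\,\big\langle D_{e(p,i)},D_{e(p,j)}\big\rangle=-C_{ji}$$
on $C^\infty(G^E)$.

**Lemma 3.2.** (i) *Every $f\in C^\infty(M)^G$ has a lift over each $\Lambda_i$.*

(ii) *Let $I$ and $J$ be disjoint, and let $\tilde f$ and $\tilde h$ be lifts of $f$ and $h$ over $\Lambda_I$ and $\Lambda_J$. Then $\sum_{i\in I,\,j\in J}C_{ij}(\tilde f\tilde h)$ is a lift of $\{f,h\}$ over $\Lambda_{I\cup J}$.*

*Proof.* (i) The path from $o$ to the vertex of the bouquet $\Lambda_i$ identifies $\pi_1(\Lambda_i)$ with $F$. Multiplying the $a_e^{\pm1}$ along closed edge paths of $\Lambda_i$ therefore defines a smooth map $G^E\to M$. This map is left inverse to $\operatorname{hol}$, and it turns gauge transformations into conjugations. Compose it with $f$.

(ii) Since $\tilde f$ and $\tilde h$ depend on different edges, the function in question equals
$$\sum_{i\in I,\,j\in J}\ \sum_{p\in\Lambda_i\cap\Lambda_j}\varepsilon_{ij}(p)\,\big\langle D_{e(p,i)}\tilde f,\,D_{e(p,j)}\tilde h\big\rangle.\tag{3.2}$$
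It is smooth and depends only on the edges of $\Lambda_{I\cup J}$. It is gauge invariant because both arguments of the term at $p$ transform by $\operatorname{Ad}^*(k_p)$.

We evaluate it at $\operatorname{hol}(\phi)$. Right translation identifies the tangent space of $G^E$ at this point with the cellular 1-cochains of $\Lambda$ with coefficients in $\mathfrak g_\phi$, the value on an edge being placed at its initial vertex. The vectors tangent to the gauge orbit are $e\mapsto X_p-\operatorname{Ad}(a_e)X_q$, that is, the coboundaries. Gauge invariance thus says that the chain
$$d\tilde f=\sum_e e\otimes D_e\tilde f$$
is a cycle, and this cycle is carried by $\Lambda_I$. The derivative of $\operatorname{hol}$ sends $u$ to the cochain $e\mapsto u(\gamma_pe\gamma_q^{-1})$, which represents the restriction of $[u]$ to $\Lambda$. By the chain rule, $d\tilde f$ represents $df(\phi)\in H_1(\Sigma_0,\mathfrak g^*_\phi)$.

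In the same way, $d\tilde h$ is a cycle on $\Lambda_J$ representing $dh(\phi)$. Near a point of $\Lambda_I\cap\Lambda_J$, each of the two cycles is a single arc with a parallel coefficient, and the two arcs cross transversally. Their intersection number is therefore (3.2). ∎

*Proof of Theorem 3.1.* Lemma 3.2 with $I=\{1\}$ and $J=\{2\}$ shows that $\{f,h\}\in C^\infty(M)^G$. The Jacobi identity is proved in the next section.

For $\phi\in R$ the local system extends over $\Sigma$. The image of $df(\phi)$ in $H_1(\Sigma,\mathfrak g_\phi^*)=H_1(\pi,\mathfrak g_\phi^*)$ is $[df(\phi)]$, and intersection numbers in $\Sigma_0$ and in $\Sigma$ agree. So (3.1) restricts to (0.1).

By Corollary 2.3, the restriction of $\{f,h\}$ to a stratum $S$ is the asserted tensor applied to $d(f|_S)$ and $d(h|_S)$. In particular $\{f,h\}$ vanishes on $R$ whenever $h$ does, so the bracket passes to $C^\infty(N)$. Local coordinates on $S$ can be taken from $C^\infty(N)$. Hence the tensor is smooth and inherits the Jacobi identity. ∎

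*Proof of Theorem 2.* The automorphism of $F$ induced by $\theta$ gives an equivariant diffeomorphism of $M$. It corresponds to pulling back bundles, so it carries the set $R$ for $\xi$ onto that for $\theta^*\xi$. It preserves stabilizers and smooth invariant functions. Its derivative induces $\theta^*$ on the twisted cohomology of $\Sigma_0$, so differentials of invariant functions correspond under $\theta_*$. When the orientation is transported too, $\theta_*$ preserves intersection numbers, and hence (3.1). ∎

## 4. The Jacobi identity

The operators $C_{12}$, $C_{23}$ and $C_{31}$ involve edges starting at different vertices. They act on disjoint sets of factors of $G^E$, and therefore they commute.

Given $f_1,f_2,f_3\in C^\infty(M)^G$, choose a lift $\tilde f_i$ of $f_i$ over $\Lambda_i$. By two applications of Lemma 3.2, the function $\{\{f_1,f_2\},f_3\}$ has the lift
$$(C_{13}+C_{23})\big(C_{12}(\tilde f_1\tilde f_2)\,\tilde f_3\big)=(C_{23}-C_{31})\,C_{12}\,(\tilde f_1\tilde f_2\tilde f_3).$$
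The sum over the cyclic permutations of $1,2,3$ vanishes, because
$$(C_{23}-C_{31})C_{12}+(C_{31}-C_{12})C_{23}+(C_{12}-C_{23})C_{31}=0.$$
This finishes the proof of Theorem 3.1, and so of Theorem 1(b). ∎

## 5. Stratified symplectic structures

We use the recursive definition of [25, §1]. A *stratification* is a locally finite partition into locally closed manifolds, subject to two conditions.

- *Frontier condition:* a piece which meets the closure of another piece lies in that closure.
- *Cone condition:* each point has an open neighbourhood homeomorphic, compatibly with the partitions, to $D\times cL$. Here $D$ is a ball in the piece through the point, and $cL$ is the open cone on a compact stratified space $L$. The cone on the empty set is a point.

**Theorem 5.1.** *The strata of $N$ form a stratification.*

*Proof.* Let $x\in N$, let $d(x)$ be the dimension of its stratum, and use the coordinates $(v,w)$ of Section 2 at $x$. For small $\epsilon>0$, consider the compact set
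$$L_x=\{v=0,\ |w|=\epsilon,\ \Theta(w)=0\}/K\subset N.$$
By Proposition 2.2, a neighbourhood of $x$ is homeomorphic to $D\times cL_x$. The orbit type of $x$ occurs exactly on $D\times\{\text{vertex}\}$. Elsewhere the orbit type is that of the $L_x$-coordinate.

We first make a general observation. Suppose that a subspace of $N$ has a description $D\times cL$ of this kind near each of its points, and that every $L$ which occurs is stratified by the components of its orbit types. Then the subspace is stratified in the same way. Indeed, such a neighbourhood is the union of $D\times\{\text{vertex}\}$ and finitely many connected sets $D\times(0,1)\times T$, where $T$ is a stratum of $L$. Each of these lies in a single piece and has $D\times\{\text{vertex}\}$ in its closure. So the partition is locally finite and its pieces are locally closed. Moreover, for any two pieces, $S\cap\overline{S'}$ is open and closed in $S$, which gives the frontier condition.

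It therefore suffices to show that every $L_x$ is stratified by the components of its orbit types. We use descending induction on $d(x)\le\dim M$.

The set $L_x$ is a level set of $\Phi=(v,|w|^2)$. By Proposition 2.2(3), the $d(x)+1$ components of $\Phi$ agree near $L_x$ with smooth invariant functions on $M$. Translating $v$ and rescaling $w$ preserve orbit types. Hence, at any $y\in L_x$, the restriction of $\Phi$ to the stratum through $y$ is a submersion. In particular $d(y)>d(x)$, and $L_x$ is empty when $d(x)$ is maximal.

Take coordinates $(v',w')$ at $y$, with stabilizer $K'$ and quadratic map $\Theta'$. In these coordinates $\Phi$ is a smooth $K'$-invariant map whose derivative with respect to $v'$ is surjective at $0$. By the inverse function theorem, we may replace $d(x)+1$ of the coordinates $v'$ by the components of $\Phi$. This change is equivariant and leaves $w'$ untouched, so it affects neither the equation $\Theta'(w')=0$ nor the stabilizers.

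Thus $L_x$ has the description $D'\times cL_y$ near $y$, where $D'$ is a ball in the remaining coordinates $v'$. By the induction hypothesis $L_y$ is stratified, and the observation above applies to $L_x$. ∎

**Theorem 5.2.** *If $\langle\cdot,\cdot\rangle$ is non-degenerate, then the Poisson structure of every stratum is symplectic, and every Casimir element of $C^\infty(N)$ is constant.*

*Proof.* The intersection pairing on $H_1(\pi,\mathfrak g_\phi^*)$ is $K$-invariant and non-degenerate. An invariant class has the same pairing with any class as with the $K$-average of that class. So the pairing remains non-degenerate on $H_1(\pi,\mathfrak g^*_\phi)^K$. By Theorem 3.1, each stratum has a non-degenerate Poisson tensor, and is therefore symplectic.

A Casimir element is consequently constant on each stratum. There are finitely many strata, by Theorem 5.1 and compactness. So it is a continuous function with finitely many values on the connected space $N$, and is constant. ∎

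It remains to check Whitney's condition (b), which implies his condition (a). It states the following. Let points $x_n\in S'$ and $y_n\in S$ of two different strata tend to $x\in S$. If the lines $x_ny_n$ tend to $l$ and the spaces $T_{x_n}S'$ tend to $\tau$, then $l\subset\tau$.

We quote two general results.

- *Schwarz's theorem* [23]: on a representation of a compact Lie group, every smooth invariant function is a smooth function of any finite generating set of the invariant polynomials.
- *Curve selection* [6]: a point in the closure of a semialgebraic set is the initial point $\gamma(0)$ of an analytic arc such that $\gamma(t)$ lies in the set for small $t>0$.

A faithful representation of $G$ embeds $M$ equivariantly in a vector space. Generators for the invariant polynomials on that space give a topological embedding $\sigma\colon N\to\mathbb R^n$. By Schwarz's theorem, $C^\infty(N)=\sigma^*C^\infty(\mathbb R^n)$.

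**Addendum 5.3.** *The map $\sigma$ embeds $N$ as a Whitney stratified set.*

*Proof.* By Corollary 2.3, each stratum is embedded as a submanifold. Fix $x\in N$, and let $p=(p_1,\dots,p_m)$ generate $\mathbb R[W]^K$, with $p(0)=0$. Near $x$ we have a second embedding $\sigma'=(v,p(w))$. By Schwarz's theorem and Proposition 2.2(3), each of $\sigma$ and $\sigma'$ is a smooth function of the other near $x$.

The transition from $\sigma'$ to $\sigma$ is thus smooth on the ambient space and bi-Lipschitz on the image. Its derivative at $\sigma'(x)$ carries a limit of secant lines onto the corresponding limit, and a limit of tangent spaces into the corresponding limit. After passing to subsequences, it is therefore enough to check (b) at $x$ for $\sigma'$.

In this embedding the pieces near $x$ are $D\times\{0\}$ and finitely many products $D\times T$. Each $T\subset\mathbb R^m\setminus\{0\}$ is a submanifold, and is a component of the image under $p$ of an orbit type in a ball of $W\cap\Theta^{-1}(0)$. Compact Lie groups and their representations are real algebraic, so $T$ and its tangent bundle are semialgebraic by the Tarski–Seidenberg theorem [6].

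Because of the product structure, we need only show that the angle between a vector $a\in T$ and the tangent space of $T$ at $a$ tends to zero as $a\to0$. Otherwise, curve selection gives an analytic arc $\gamma$ in $T$ with $\gamma(0)=0$, along which this angle is bounded below by a positive number. But $\gamma'(t)$ is tangent to $T$, and the leading term of the Taylor series shows that the angle between $\gamma(t)$ and $\gamma'(t)$ tends to zero. This is a contradiction. ∎

Theorem 5.1 and Addendum 5.3 give part (a) of Theorem 1, Theorem 3.1 gives part (b), and Theorem 5.2 gives part (c).
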